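\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{mydef}[lem]{Definition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stage}[1]{\medskip\noindent\textbf{Stage #1.}}

\title{On elliptic islands of the standard map beyond cyclicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
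De Simoi proved that the large parameters for which the standard map has infinitely many elliptic islands of cyclicity one form a null set of Hausdorff dimension at least $1/4$. We strengthen both halves of this theorem. Finiteness for almost every parameter is extended to cyclicity two, where the exceptional set has dimension at most $3/4$. It is also extended to orbits of any cyclicity whose visits to the critical set occur within a bounded time. The lower bound is raised to $3/10$ for cyclicity one and to $1/2$ for cyclicity two. For symmetric islands of cyclicity two the dimension is exactly $1/2$.
\end{abstract}
\maketitle

\section{Introduction}

A typical area-preserving map which is not Anosov is believed to divide its phase space between two kinds of motion: quasi-periodic motion inside elliptic islands, and motion with positive Lyapunov exponent around them. The Standard Family $f_\la$ of Chirikov and Taylor is the usual testing ground for this picture.

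Its chaotic side is the subject of a well-known question of Sinai. Two recent preprints \cite{OAI,Sl} show that the metric entropy of $f_\la$ is positive for all large $\la$. These results concern Lebesgue-typical orbits, and they hold whether or not islands are present. We look at the other side and ask for how many large parameters islands occur.

In the topological sense they occur for most. Duarte \cite{Du} found a residual set of large parameters for which islands accumulate on a hyperbolic set that almost fills the torus, and Gorodetski \cite{Go} showed that they generically coexist with a stochastic sea of full dimension. In the sense of measure the opposite is expected.

\begin{conjecture}[Carleson \cite{Ca}]
The proportion of parameters near $\la$ at which the Standard Map has an elliptic island tends to zero as $\la\to\infty$.
\end{conjecture}

Gorodetski and Kaloshin \cite{GK} sort periodic orbits by their \emph{cyclicity}, the number of visits per period to the region where hyperbolicity fails. De Simoi \cite{DS} treated cyclicity one in the Standard Family. He proved that almost every large parameter has only finitely many such islands. He also proved that the parameters for which they accumulate on a large hyperbolic set form a residual set of dimension at least $1/4$. The extension to higher cyclicity was left as a problem. Berger and De Simoi \cite{BD} later obtained the lower bound $1/2$ for sinks of dissipative maps. Their proof relies on strong dissipation, and for conservative families they propose the bound $1/4$. We know of no improvement of either half of the theorem of \cite{DS}.

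Our Main Theorem improves both. Loosely speaking, almost every large parameter has finitely many islands of cyclicity two. It also has finitely many islands whose critical visits, however many, are grouped in a time interval of given length. In the other direction, the dimension is at least $3/10$ for cyclicity one and at least $1/2$ for cyclicity two. The value $1/2$ is exact within the class of symmetric orbits of cyclicity two. We do not prove finiteness for all orbits of bounded cyclicity, and we do not determine the exact dimension for cyclicity one.

Section~\ref{s_def} contains the definitions, the Main Theorem and comments on the method. In Section~\ref{s_code} we code the orbits and study how orbit segments depend on their endpoints, on the parameter and on their symbols. Section~\ref{s_proof} reduces the Main Theorem to three lemmata and proves them in seven stages. The appendix contains two general lemmata, on Hausdorff dimension and on Birkhoff coefficients.

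\section{Definitions and statement of results}\label{s_def}

We keep the normalization and the critical set of \cite{DS}. On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ let
\[
f_\la(x,y)=(y,\,g_\la(y)-x),\qquad g_\la(x)=2x+\la\cos2\pi x .
\]
Orbits are the sequences $(x_j,x_{j+1})$ with $x_{j-1}+x_{j+1}=g_\la(x_j)$ modulo $1$. We call $x$ \emph{critical} if $|g_\la'(x)|<80\pi\la^{1/2}$. The \emph{critical set} $\cC(\la)$ consists of the points $(x,y)$ with $x$ critical.

\begin{mydef}
Let $\Theta$ be a periodic orbit. Its \emph{cyclicity} is the cardinality of $\Theta\cap\cC(\la)$. Its \emph{span} is the least $L\ge1$ such that $\Theta\cap\cC(\la)$ lies among $L$ consecutive points of $\Theta$. The orbit is \emph{symmetric} if it is invariant under the reversor $(x,y)\mapsto(y,x)$.
\end{mydef}

Write $\tr$ for the trace of the derivative over one period. An orbit is \emph{non-hyperbolic} if $|\tr|\le2$, and \emph{elliptic} if $|\tr|<2$. We call an elliptic point the \emph{center of an elliptic island} if, for some $k$, it has no resonance of order at most $2k+2$ and its $k$-th Birkhoff coefficient is nonzero. By Moser's theorem \cite[Theorem 2.13]{Mos}, such a point is surrounded by arbitrarily small invariant circles.

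Let $\Lambda(\la)$ be the closure of the set of points whose orbit avoids the closure of $\cC(\la)$ and satisfies $|g_\la'(x_j)|\ge\la$ for all but finitely many $j$. For large $\la$ this is a nonempty hyperbolic set. It contains the locally maximal set of \cite[Proposition 2.1]{DS}, because every finite itinerary in that set can be prolonged on both sides by rectangles near $x=1/4$ or $x=3/4$.

Given a threshold $\la_0$, define two subsets of $[\la_0,\infty)$:
\begin{itemize}
\item $\la\in\cN_s$ if $f_\la$ has infinitely many non-hyperbolic periodic orbits of cyclicity $s$;
\item $\la\in\cE_s$ if every point of $\Lambda(\la)$ is an accumulation point of centers of elliptic islands of cyclicity $s$.
\end{itemize}
Thus $\cE_s\subset\cN_s$. The sets $\cE_s^\sym\subset\cN_s^\sym$ are defined in the same way using symmetric orbits only.

\begin{mthm}
There exist $\la_0$ and $C$ such that:
\begin{enumerate}[(a)]
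\item $\cN_1$ and $\cN_2^\sym$ have zero $\frac12$-dimensional Hausdorff measure, and $\dim_H\cN_2\le\frac34$;
\item for Lebesgue almost every $\la\ge\la_0$ and every $L$, the map $f_\la$ has only finitely many non-hyperbolic periodic orbits of span at most $L$;
\item $\cE_1$ and $\cE_2^\sym$ are residual in $[\la_0,\infty)$, and for every nonempty open interval $J\subset[\la_0,\infty)$
\[
\dim_H(\cE_1\cap J)\ge\frac3{10}-\frac C{\log\inf J},\qquad
\dim_H(\cE_2^\sym\cap J)\ge\frac12-\frac C{\log\inf J}.
\]
\end{enumerate}
In particular
\[
\tfrac3{10}\le\dim_H\cE_1\le\tfrac12=\dim_H\cE_2^\sym=\dim_H\cN_2^\sym\le\dim_H\cN_2\le\tfrac34 .
\]
\end{mthm}

The first half of the theorem of \cite{DS} is contained in the case $L=1$ of (b). The second half is contained in the statement on $\cE_1$ in (c).

Here is an informal account of the exponents. Suppose that an orbit of cyclicity one spends $N$ iterates outside $\cC(\la)$. It has about $\la^N$ possible itineraries, and each is elliptic on a parameter window of length about $\la^{-2N}$. This gives the upper bound $1/2$ by the argument known for sinks \cite{TLY,Wa,BD}. The position of the window is roughly the sum of the itinerary read forwards and read backwards in base $\la$. In an affine model such a sum takes only about $\la^{N/2}$ values, which explains the exponent $1/4$.

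We get past this obstacle in two ways. For cyclicity two we use palindromes. There are only $\la^{N/2}$ of them, but their windows come from pitchfork bifurcations and have length about $\la^{-N}$. Related cascades near reversible and cubic tangencies are studied in \cite{DGGLS,GGO}. For cyclicity one we use the nonlinearity of $g_\la$ to separate windows which coincide in the affine model. The counting follows Kaufman's proof of the projection theorem \cite{Ka}, and the transversality it needs is a non-integrability estimate in the spirit of Dolgopyat \cite{Do}.

For (b) we show that, at almost every parameter, \emph{all} tangencies of the relevant stable and unstable laminations unfold with nonzero speed. Takens \cite{Ta} and Dujardin \cite{Dj} proved, under hypotheses on the multipliers, that \emph{some} nondegenerate tangencies occur near a given one. One step of our argument is a quantitative relative of \cite[Lemma 6.4]{BLS}.

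The coding of Section~\ref{s_code} is that of the anti-integrable limit \cite{AA}. The use of the endpoints of a segment as coordinates, and the balancing of forward and backward expansion in Stage 5, come from \cite{DS}. No estimate from these papers is assumed.

\section{Dynamically adapted coding}\label{s_code}

Fix a large real $\ka$. Write $t=\la-\ka$ and $\DD=\{\la\in\mathbb C:|t|<2\}$. The constants $C,c>0$, and those implicit in $O(\cdot)$ and $\asymp$, are absolute unless we say otherwise. The constants $C_*,c_*>0$ may depend on $\ka$ and on the numbers $\eta,r$ fixed below. Constants may change from line to line. A term $o(1)$ tends to zero as $\ka\to\infty$, uniformly in everything else. Bounds on holomorphic functions pass to their derivatives on smaller domains, and we use this without comment.

\subsection{Symbols}
A \emph{generalized symbol} is a point $a\in(0,1)$ with $\mu_a:=|g_\ka'(a)|\ge200\ka^{1/2}$. It is a \emph{symbol} if $n_a:=g_\ka(a)$ is an integer. Let $D_a$ be the closed complex disc of center $a$ and radius $6/\mu_a$. Since $|g_\la''|\le40\ka$ near the real line,
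\[
|g_\la'(x)-g_\ka'(a)|\le\mu_a/100\qquad\text{on }D_a\times\DD .
\]
Also $|g_\la(a)-n_a|\le2$. Hence for $|z|\le3$ the equation $g_\la(x)=n_a+z$ has exactly one solution in $D_a$, and
\begin{equation}\label{e_bdry}
|g_\la(x)-n_a|>3.9\qquad\text{on }\pa D_a .
\end{equation}
Conversely, let $\la\in\DD$ be real, let $x\in(0,1)$ be non-critical, and let $n$ be an integer with $|g_\la(x)-n|\le3$. The same estimate centered at $x$ gives a unique symbol $a$ with $n_a=n$ and $x\in D_a$. The real points of $D_a$ are at distance at least $\ka^{-1/2}$ from $0$, $1/2$ and $1$.

Near $x_*\in\{0,1/2\}$ we use the coordinate $y=2\pi\ka^{1/2}(x-x_*)$, in which
\begin{equation}\label{e_quad}
g_\la(x)=g_\ka(x_*)\pm(t-y^2/2)+o(1)\qquad\text{for }|y|<100,\ \la\in\DD .
\end{equation}
Critical points have $|y|<41$. A \emph{critical label} is a pair $a=(x_*,n_a)$ with $n_a\in\mathbb Z$ and $|n_a-g_\ka(x_*)|\le900$. We put $D_a=\{|y|\le50\}$, and \eqref{e_bdry} holds again.

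Given an orbit at a real $\la\in\DD$, lift each critical $x_j$ near $0$ or $1/2$, and lift the others to $(0,1)$. Then
\begin{equation}\label{e_orbit}
g_\la(x_j)-n_{a_j}-x_{j-1}-x_{j+1}=0,\qquad x_j\in D_{a_j},
\end{equation}
where $a_j$ is a uniquely determined critical label or symbol, according as $x_j$ is critical or not. The sequence $(a_j)$ is the \emph{code} of the orbit. For a periodic code, the periodic solutions of \eqref{e_orbit} of a given period form an analytic subset of a polydisc. By \eqref{e_bdry} this subset avoids the boundary, so it is finite. Thus $f_\la$ has finitely many periodic orbits of each period.

\subsection{Words}
A \emph{word} is a string $w=a_1\cdots a_k$ of symbols. Its length is $|w|$, and $\bar w$ is its reverse. For $|\xi|,|\zeta|<3/2$ and $\la\in\DD$, the contraction principle gives a unique solution of \eqref{e_orbit} for $1\le j\le k$ with $x_0=\xi$ and $x_{k+1}=\zeta$. It is holomorphic in $(\xi,\zeta,\la)$ and real for real data. Let $H$ be the tridiagonal $k\times k$ matrix with diagonal entries $g_\la'(x_j)$ and off-diagonal entries $-1$. Dropping $\la$ from the notation, put
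\[
A_w(\xi,\zeta)=x_1,\qquad B_w(\xi,\zeta)=x_k=A_{\bar w}(\zeta,\xi),\qquad e_w(\xi,\zeta)=1/\det H .
\]
For the empty word $A_w=\zeta$, $B_w=\xi$ and $e_w=1$. All this makes sense for generalized symbols too.

\begin{lem}\label{l_words}
Write $\mu_j=\mu_{a_j}$. Then:
\begin{enumerate}[(a)]
\item $\pa_\zeta A_w=\pa_\xi B_w=e_w$ and $\prod_j(2\mu_j)^{-1}\le|e_w|\le\prod_j2/\mu_j$; for real data $e_w$ has the sign of $\prod_jg_\ka'(a_j)$;
\item $|\pa_\xi x_j|\le\prod_{i\le j}2/\mu_i$, $|\pa_\zeta x_j|\le\prod_{i\ge j}2/\mu_i$ and $|\pa_\la x_j|\le C/\mu_j$;
\item $|\pa_\xi\log e_w|+|\pa_\zeta\log e_w|\le C\ka/\min_j\mu_j^2$ and $|\pa_\la\log e_w|\le C|w|$;
\item $e_{ww'}=e_we_{w'}/(1-\pa_\zeta B_w\,\pa_\xi A_{w'})$, each factor being evaluated along the solution for $ww'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d_{[i,j]}$ be the principal minor of $H$ on the indices $i,\dots,j$. By the three-term recursion, enlarging the interval by one index $l$ multiplies the minor by $g_\la'(x_l)+o(1)$. The symmetric matrix $G=H^{-1}$ has entries
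\begin{equation}\label{e_green}
G_{ij}=d_{[1,i-1]}\,d_{[j+1,k]}/d_{[1,k]}\qquad(i\le j),
\end{equation}
so $|G_{ij}|\le\prod_{i\le l\le j}2/\mu_l$. Differentiating \eqref{e_orbit} gives $\pa_\xi x_j=G_{j1}$, $\pa_\zeta x_j=G_{jk}$ and $\pa_\la x_j=-\sum_iG_{ji}\cos2\pi x_i$. This proves (a) and (b). Item (c) follows from $d\log e_w=-\sum_jG_{jj}\,d(g_\la'(x_j))$. Item (d) is the expansion of the determinant at the junction of $w$ and $w'$.
\end{proof}

For a right-infinite word $p$, the functions $A_w$ of its prefixes converge to a function $A_p(\xi)$. If two finite or infinite words $v,v'$ begin with a word $p$ of length $k$, their solutions $x,x'$ satisfy
\begin{equation}\label{e_diff}
A_v(\xi,\zeta)-A_{v'}(\xi,\zeta')=\int_{x_{k+1}'}^{x_{k+1}}e_p(\xi,z)\,dz=O(|e_p|).
\end{equation}

\begin{lem}\label{l_sep}
Suppose that $p$ is the longest common prefix of $v$ and $v'$, that both words have at least two further symbols, and that the data are real. Then $|x_{k+1}-x_{k+1}'|\ge c_*$. Consequently $|A_v-A_{v'}|\ge c_*|e_p|$, and the gradient of $\log|A_v-A_{v'}|$ in $(\xi,\zeta,\zeta',\la)$ has norm at most $C_*(k+1)$.
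\end{lem}

\begin{proof}
Let $n,n'$ be the integers of the two symbols at place $k+1$. If $n=n'$, these symbols lie on opposite sides of $1/2$, and the claim holds. If $n\ne n'$, use $|x_{k+2}-x_{k+2}'|\le1-\ka^{-1/2}$ and $|x_k-x_k'|\le|x_{k+1}-x_{k+1}'|$. Subtracting the equations \eqref{e_orbit} gives $\ka^{-1/2}\le C\ka|x_{k+1}-x_{k+1}'|$. The rest follows from \eqref{e_diff} and Lemma~\ref{l_words}(b),(c).
\end{proof}

Let $\ep_w$ be the value of $|e_w(0,0)|$ at $\la=\ka$. Then $\ep_{ww'}\asymp\ep_w\ep_{w'}$ and $(C\ka)^{-|w|}\le\ep_w\le\ka^{-|w|/2}$. Adding a symbol at either end decreases $\ep_w$.

\begin{lem}\label{l_sum}
There is $\eta_0=\eta_0(\ka)>0$ such that $\sum_w\ep_w^{1-\eta_0}<\infty$, the sum being over all finite words.
\end{lem}

\begin{proof}
At $\la=\ka$ the interval $I_w=A_w(0,(0,1))$ has length $\asymp\ep_w$ and contains all the $I_{wa}$. These are disjoint. Indeed, a point of $I_w$ determines $x_k$ and $x_{k+1}$, and hence determines $n_a$ and $a$, because $x_{k+2}\in(0,1)$. They also miss the image of $\{|\zeta-1/2|<\ka^{-1/2}\}$. By Lemma~\ref{l_words}(c) they fill at most a fraction $1-c_*$ of $I_w$. Thus $\sum_{|w|=k}\ep_w\le C(1-c_*)^k$, and we conclude using $\ep_w\ge(C\ka)^{-k}$.
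\end{proof}

Fix any $0<\eta<\min(\eta_0/4,1/100)$. By Lemma~\ref{l_words}(c) there is $r\in(0,10^{-4})$ such that, for all words,
\begin{equation}\label{e_local}
c\,\ep_w^{1+\eta}\le|e_w|\le C\ep_w^{1-\eta}\ \text{ if }|t|\le10r,\qquad |e_w|\le C\ep_w^{3/4}\ \text{ if }\la\in\DD .
\end{equation}

For an orbit of period $N$, the Jacobian determinant of the $N$ cyclic equations \eqref{e_orbit} equals $\tr-2$ (Hill's formula). Suppose that we eliminate non-adjacent stretches coded by words $w_1,\dots,w_s$, using the functions $A_{w_i}$ and $B_{w_i}$. By the Schur complement formula,
\begin{equation}\label{e_trace}
\text{Jacobian of the remaining equations}=e_{w_1}\cdots e_{w_s}(\tr-2).
\end{equation}

\subsection{Dependence on the symbols}
Let $\cA$ be the set of symbols in $[4/5,4/5+\varsigma]$, where $\varsigma>0$ is a small absolute constant. Its cardinality is $M\asymp\ka$. Near this interval $g_\la'$, $-g_\la''$ and $-g_\la'''$ are positive and $\asymp\ka$. For a fixed real $\la$ and a word $X$ in $\cA$, put $\cL(X)=\log e_X(0,0)$.

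\begin{lem}\label{l_mixed}
\begin{enumerate}[(a)]
\item Let $X,\tilde X$ be words in $\cA$ of equal length which agree in their first $d\ge1$ and last $d$ symbols. For all words $P,R$ and all $\xi,\zeta\in[-1,1]$,
\[
\log\frac{e_{PXR}(\xi,\zeta)}{e_{P\tilde XR}(\xi,\zeta)}=\cL(X)-\cL(\tilde X)+O\big((C/\ka)^d\big).
\]
\item Let $z\ne\tilde z$ be words in $\cA$ of equal length whose longest common suffix has length $d-1$. For $\alpha\ne\beta$ in $\cA$ and any word $R$ in $\cA$,
\[
|\cL(z\alpha R)-\cL(\tilde z\alpha R)-\cL(z\beta R)+\cL(\tilde z\beta R)|\ge(C\ka)^{-d-2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Allow generalized symbols in $[4/5,4/5+\varsigma]$. Then $\log e_X(\xi,\zeta)$ is a smooth function of the real variables $n_i=n_{a_i}$, each of which ranges over an interval of length at most $C\varsigma\ka$. Write $\pa_i=\pa/\pa n_i$. By \eqref{e_green} all entries of $G$ are positive and $G_{jj}\asymp1/\ka$. Each step away from the diagonal multiplies an entry by a factor $\asymp1/\ka$, and $G_{ij}G_{jl}=G_{il}G_{jj}$ for $i\le j\le l$. Hence $G_{ij}G_{jl}\le CG_{il}/\ka$ for all indices, and
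\[
(G^2)_{il}\asymp(|l-i|+1)\,G_{il}/\ka .
\]
From $\pa_ix_j=G_{ij}$ we obtain
\begin{align*}
\pa_i\pa_l\log e_X={}&-\sum_jg_\la'''(x_j)G_{jj}G_{ij}G_{jl}\\
&+\sum_{j,m}g_\la''(x_j)g_\la''(x_m)\,G_{jm}G_{ml}\,(G_{ij}G_{jm}+G_{jj}G_{im}).
\end{align*}
Every term is positive. The first line is $\asymp(G^2)_{il}$. The second is at most $C(G^2)_{il}$, because $G_{jm}G_{ml}\le CG_{jl}/\ka$ and the row sums of $G$ are at most $C/\ka$. So for $i\le l$ the numbers $\Gamma_{il}=\pa_i\pa_l\log e_X$ satisfy
\begin{equation}\label{e_gamma}
(C\ka)^{-(l-i+2)}\le\Gamma_{il}\le(C/\ka)^{l-i+2},\qquad\Gamma_{i-1,l}\le(C/\ka)\,\Gamma_{il}.
\end{equation}

For (b), let $l$ be the place of $\alpha$ and let $i=l-d$. Interpolate linearly between $\tilde z$ and $z$, and between $\beta$ and $\alpha$. The alternating sum is the integral over the unit square of
\[
(n_\alpha-n_\beta)\sum_{j\le i}(n_j-\tilde n_j)\Gamma_{jl}.
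\]
Here $|n_\alpha-n_\beta|\ge1$ and $|n_i-\tilde n_i|\ge1$. By \eqref{e_gamma} the terms with $j<i$ add up to at most $C\varsigma\,\Gamma_{il}$ in absolute value. We fix $\varsigma$ so that $C\varsigma<1/2$, and (b) follows.

For (a), Lemma~\ref{l_words}(d) gives
\[
e_{PXR}=\frac{e_P\,e_X\,e_R}{(1-\pa_\zeta B_P\,\pa_\xi A_{XR})(1-\pa_\zeta B_X\,\pa_\xi A_R)} .
\]
Replace $X$ by $\tilde X$. By Lemma~\ref{l_words}(b), the points at which these factors are evaluated move by $O((C/\ka)^d)$. By \eqref{e_diff}, the functions $A_{XR}$ and $B_X$ change by as little. It remains to see that $\log(e_X/e_{\tilde X})$ has gradient $O((C/\ka)^d)$ in its two boundary values. Differentiation in the left one is $\pa_1$. Interpolating between $\tilde X$ and $X$ bounds that derivative by $C\ka\sum_{i>d}\sup\Gamma_{1i}$, which suffices by \eqref{e_gamma}. The right boundary value is treated symmetrically.
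\end{proof}

\section{Proof of main results}\label{s_proof}

Fix critical labels $a_1,a_2$; there are finitely many choices. Let $S(w)$ be the set of $t\in[-r,r]$ for which $f_\la$ has a non-hyperbolic periodic orbit with code $a_1w$. Define $S(w,v)$ likewise for the code $a_1wa_2\bar v$. Reversing time shows that $S(w,v)=S(v,w)$. The first two lemmata bound the set of parameters with non-hyperbolic orbits from above.

\begin{lem}\label{l_upper}
There are numbers $\rho(w,v)\in[0,1]$ such that:
\begin{enumerate}[(a)]
\item $S(w)$ has diameter at most $C\ep_w^{2-2\eta}$;
\item with $\ve=\ep_w\ep_v$, the set $S(w,v)$ is covered by at most $C$ intervals of length
\[
\ell(w,v)=C_*\ve^{1-2\eta}\min\{1,(\ve/\rho(w,v))^{1/3}\};
\]
\item for every $w$ and $0<h\le1$, the sum of $\ep_v$ over the words $v$ with $\rho(w,v)\le h$ and $\ep_v\le h^2$ is at most $C_*h^{1-2\eta}$.
\end{enumerate}
\end{lem}

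\begin{lem}\label{l_span}
Let $a_1,\dots,a_L$ be symbols or critical labels. For almost every $t\in[-r,r]$ there are only finitely many words $w$ such that $a_1\cdots a_Lw$ is the code of a non-hyperbolic periodic orbit.
\end{lem}

The third lemma is a lower bound. Let $J_0=(\ka-1,\ka+1)$. Call a word \emph{proper at $\la$} if, for all boundary values in $[-1,1]$, every point of its solution satisfies $|g_\la'|>80\pi\la^{1/2}$. This condition is open in $\la$. We consider two types of islands, each with its own exponent:
\[
\text{(I) cyclicity one, }\sigma=\tfrac3{10}-\tfrac C{\log\ka};\qquad
\text{(II) symmetric of cyclicity two, }\sigma=\tfrac12-\tfrac C{\log\ka}.
\]
Fix a type. For a word $\omega$, let $U_\omega$ be the interior of the set of $\la\in J_0$ having an island of that type whose code contains $\omega$.

\begin{lem}\label{l_lower}
For each word $\omega$ there is $K_\omega$ with the following property. If $J\subset J_0$ is a sufficiently short interval on which $\omega$ is proper, there is a probability measure $\nu$ with $\nu(U_\omega\cap J)=1$ and $\nu(I)\le K_\omega(|I|/|J|)^\sigma$ for all intervals $I$.
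\end{lem}

We also need two general facts, proved in the appendix. The first is a variant of Falconer's large intersection principle \cite{Fa}. The second exploits the poles of Birkhoff coefficients at resonances; see \cite{Moe,OP} for related arguments.

\begin{lem}\label{l_dim}
Let $0<\sigma<1$ and let $U_1,U_2,\dots$ be open subsets of $J_0$. Suppose that for each $i$ there is $K_i$ such that every sufficiently short interval $J\subset J_0$ carries a probability measure $\nu$ with $\nu(U_i\cap J)=1$ and $\nu(I)\le K_i(|I|/|J|)^\sigma$ for all intervals $I$. Then $\bigcap_iU_i$ is residual in $J_0$ and has dimension at least $\sigma$ in every subinterval.
\end{lem}

\begin{lem}\label{l_twist}
Suppose that an elliptic periodic point of $f_\la$ depends analytically on $\la$ in an open interval of large parameters, and that its trace is not constant. Then it is the center of an elliptic island for all $\la$ outside a closed discrete subset of that interval.
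\end{lem}

\begin{proof}[Proof of the Main Theorem]
Countably many intervals $(\ka-r,\ka+r)$ cover $[\la_0,\infty)$, and each period carries finitely many orbits. So item (b) follows from Lemma~\ref{l_span}.

For (a), a parameter of $\cN_1$ with $|t|\le r$ lies in infinitely many sets $S(w)$, for some choice of label. By Lemmata~\ref{l_upper}(a) and~\ref{l_sum}, the square roots of their diameters are summable. Hence $\cN_1$ has zero $\frac12$-dimensional measure.

A symmetric orbit satisfies $x_j=x_{j_0-j}$ for some $j_0$. If it has cyclicity two, this reflection either fixes both critical times or exchanges them. In the first case $v=w$, and in the second both words are palindromes. A palindrome has the form $p\bar p$ or $pa\bar p$, and its $\ep$ is at most $C\ep_p^2$. In both cases $\sum\ell(w,v)^{1/2}<\infty$ by Lemma~\ref{l_sum}. This settles $\cN_2^\sym$.

For $\cN_2$ it suffices to consider pairs with $\ep_v\le\ep_w$. Put $h=\max(\rho,\ep_v^{1/2})$. Then $\ve\le h^2$, and $\max(\ve,\rho)\ge h^4$ because $\ve\ge\ep_v^2$. Therefore
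\[
\ell^{3/4}\le C_*\ve^{1-2\eta}\max(\ve,\rho)^{-1/4}\le C_*\ve^{1-2\eta}/h .
\]
Since $\ell\le C_*\ve^{1/2}$, we get $\ell^{3/4+10\eta}\le C_*\ep_w\ep_vh^{6\eta-1}$. Sum over $v$ with $h$ in a dyadic range, using Lemma~\ref{l_upper}(c), and then over the ranges and over $w$:
\[
\sum\ell(w,v)^{3/4+10\eta}\le C_*\sum_w\ep_w\sum_{j\ge0}2^{-4\eta j}<\infty .
\]
As $\eta$ can be taken arbitrarily small near each $\ka$, we conclude that $\dim_H\cN_2\le3/4$.

For (c), consider the countably many pairs $(\omega,I_0)$, where $I_0\subset J_0$ is a closed interval with rational endpoints on which $\omega$ is proper. The open sets $U_\omega\cup(J_0\setminus I_0)$ satisfy the hypothesis of Lemma~\ref{l_dim}. Indeed, any interval has a subinterval of a third of its length which lies inside $I_0$ or outside it, and there we use Lemma~\ref{l_lower} or Lebesgue measure respectively.

Let $\la$ belong to all these sets. Take a point of the dense subset of $\Lambda(\la)$ which appears in its definition, and let $(a_j)$ be its code. For large $|j|$ the whole disc $D_{a_j}$ is far from the critical points. So by Lemma~\ref{l_words}(b) the word $\omega=a_{-k}\cdots a_k$ is proper at $\la$ for all large $k$, and therefore $\la\in U_\omega$. By the same estimate, the corresponding island has a center within $O(\ka^{-k/2})$ of our point. That center is different from our point, whose orbit avoids $\cC(\la)$. Thus $\la$ belongs to $\cE_1$ or to $\cE_2^\sym$, according to the type.
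\end{proof}

\subsection{Proof of Lemmata~\ref{l_upper}, \ref{l_span} and~\ref{l_lower}}
Stages 1 to 3 prove Lemma~\ref{l_upper}, Stage 4 proves Lemma~\ref{l_span}, and Stages 5 to 7 prove Lemma~\ref{l_lower}.

\stage{1} We treat a single visit. The critical coordinate $\xi$ of an orbit with code $a_1w$ solves $g_\la(\xi)-n_{a_1}-A_w(\xi,\xi)-B_w(\xi,\xi)=0$. For $|y|<100$, the functions $A_w$ and $B_w$ stay within $o(1)$ of real constants. By \eqref{e_quad} the equation reads, up to sign,
\begin{equation}\label{e_fold}
E(y,t)=t-t_1-y^2/2+o(1)=0 ,
\end{equation}
where $t_1$ is real and the error is holomorphic. The function $V(t)=\max_{y\in[-50,50]}E(y,t)$ has derivative $1+o(1)$. If $E=0$ and $|\pa_yE|\le\delta$ at a real point, then $|V(t)|\le\delta^2$. Such $t$ therefore form a set of diameter at most $3\delta^2$. By \eqref{e_trace} and \eqref{e_local} we may take $\delta=C\ep_w^{1-\eta}$. This proves Lemma~\ref{l_upper}(a).

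\stage{2} We treat two visits. With all functions evaluated at $(\xi_1,\xi_2)$, the equations are
\[
g_\la(\xi_1)-n_{a_1}-A_w-A_v=0,\qquad g_\la(\xi_2)-n_{a_2}-B_w-B_v=0 .
\]
As before they read $E_i=t-t_i-y_i^2/2+o(1)=0$ for $i=1,2$. At a non-hyperbolic orbit with $|t|\le r$ we have $|\det D_yE|\le\delta:=C\ve^{1-\eta}$. If $S(w,v)$ is empty, put $\rho=1$. Assume from now on that it is not.

Suppose first that one of the $|t_i|$, say $|t_2|$, exceeds $1/100$. For $|t|<1/200$ the second equation has two holomorphic solutions $y_2=\pm\sqrt{2(t-t_2)}+o(1)$, on which $|\pa_{y_2}E_2|\ge1/20$. Substituting either of them in the first equation gives an equation of the form \eqref{e_fold}. Its $y_1$-derivative is at most $20\delta$ in absolute value at non-hyperbolic orbits. So $S(w,v)$ is covered by two intervals of length $C\delta^2$, and we put $\rho=1$.

Suppose now that $|t_1|,|t_2|\le1/100$. On the bidisc $|y_i|<1$, solve $E_i=0$ for $t$:
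\[
t=T_i(y_1,y_2)=t_i+y_i^2/2+o(1).
\]
The Morse lemma gives holomorphic coordinates $X,Y=(y_1\pm y_2)/\sqrt2+o(1)$ on $|X|,|Y|<1/2$, real on the real plane, in which
\[
T_1-T_2=XY-\gamma,\qquad T:=\tfrac12(T_1+T_2)=\mathrm{const}+\tfrac14(X^2+Y^2)+o(1).
\]
The orbits with $|t|\le r$ lie on the real curve $\{XY=\gamma,\ |X|,|Y|\le1/4\}$, and on this curve $t=T$. Put
\[
\rho=|\gamma|\ \text{ if }|T(0,0)|\le2r,\qquad\rho=r^2\ \text{ otherwise}.
\]
In both cases these orbits satisfy $X^2+Y^2\ge\rho$; in the second case this is because $|\nabla T|\le1$.

The curve consists of at most four trajectories of $Z=X\pa_X-Y\pa_Y$, and possibly the origin. The function $\psi=ZT$ is the Jacobian of $(T,T_1-T_2)$, so $|\psi|\le2\delta$ at non-hyperbolic orbits. The operator $Z^4-Z^2$ multiplies each monomial by a constant, and it annihilates $1$, $X$ and $Y$. Hence
\begin{equation}\label{e_ode}
Z^3\psi-Z\psi=(3+o(1))(X^2+Y^2).
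\end{equation}
Since $Z^3-Z=(Z-1)(Z+1)Z$, Rolle's theorem shows that $\psi$ takes each value at most three times on a trajectory. Also $X^2+Y^2$ is convex in the time of $Z$. So the part of the curve where $|\psi|\le2\delta$ and $X^2+Y^2\ge\rho$ consists of at most $C$ arcs or points.

On such an arc $T$ varies by at most $C\delta\log(2/\ve)$. Indeed, the arc spends time at most $2\log(1/\ve)$ outside the square $|X|,|Y|\le\ve$, and $T$ oscillates by $O(\ve)$ on that square. Next, let $\tau$ be the duration of the arc. Integrate \eqref{e_ode} by parts against a bump function of width $\min(\tau,1)$ supported in the arc. This gives $\rho\min(\tau,1)^3\le C\delta$. So either $\rho\le C\delta$, or $T$ varies by at most $2\delta\tau\le C\delta(\delta/\rho)^{1/3}$. In all cases the variation is at most
\[
C\delta\log(2/\ve)\min\{1,(\delta/\rho)^{1/3}\}\le\ell(w,v).
\]
This proves Lemma~\ref{l_upper}(b).

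\stage{3} We show that when $\rho$ is small, the beginning of $v$ essentially determines its end. By Lemma~\ref{l_sum} we may assume that $h$ is smaller than any given $c_*$, and in particular that $h<r^2$. Call $v$ \emph{resonant} if $\rho(w,v)\le h$ and $\ep_v\le h^2$. For such $v$ we have $|\gamma|\le h$, and $|T_i(y_*)|\le3r$ at the saddle point $y_*$ of $T_1-T_2$.

Let $v\ne v'$ be resonant, with longest common prefix $p$ and longest common suffix $q$. We claim that
\begin{equation}\label{e_ends}
\ep_p\le h\ \text{ and }\ \ep_q\le c_*\quad\Longrightarrow\quad\ep_q\le C_*h^{1-2\eta}.
\end{equation}
If one of the words has fewer than two symbols before $q$, then $\ep_q\le C_*h^2$. Otherwise we compare the functions $T_i$ and $T_i'$ of the two words. Since $\pa_tE_i=1+o(1)$, we have $|T_1'-T_1|\asymp|A_{v'}-A_v|$ and $|T_2'-T_2|\asymp|B_{v'}-B_v|$, where the right sides are evaluated at $t=T_1$ and $t=T_2$ respectively. By \eqref{e_diff}, Lemma~\ref{l_sep} and \eqref{e_local},
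\[
|(T_1'-T_1)(y_*)|\le Ch^{1-\eta},\qquad|(T_2'-T_2)(y_*)|\ge c_*\ep_q^{1+\eta},
\]
and both differences are at most $C(h+\ep_q)^{3/4}$ on the whole bidisc. When a function is perturbed, a nondegenerate critical value changes by the value of the perturbation at the critical point, up to a quadratic error. Therefore
\[
2h\ge|\gamma-\gamma'|\ge c_*\ep_q^{1+\eta}-Ch^{1-\eta}-C(h+\ep_q)^{3/2},
\]
which implies \eqref{e_ends}.

For resonant $v$, let $p(v)$ be its shortest prefix with $\ep\le h$. Let $q(v)$ be its longest suffix with $\ep>C_*h^{1-2\eta}$, where $C_*$ is the constant in \eqref{e_ends}. They do not overlap, since otherwise $\ep_v\ge c_*h^{2-2\eta}>h^2$. So $v=p(v)\,u\,q(v)$ for some word $u$. Choose $k_*$, independent of $h$, so that words of length $k_*$ have $\ep\le c_*$. By \eqref{e_ends}, $q(v)$ is determined by $p(v)$ and the last $k_*$ symbols of $v$. By maximality $\ep_{q(v)}\le C_*h^{1-2\eta}$, with a larger constant. Hence
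\[
\sum_{v\text{ resonant}}\ep_v\le C_*h^{1-2\eta}\sum_p\ep_p\sum_u\ep_u\le C_*h^{1-2\eta}.
\]
This completes the proof of Lemma~\ref{l_upper}.

\stage{4} We prove Lemma~\ref{l_span}. In this stage $C_*$ may also depend on $a_1,\dots,a_L$. Let $z=(x_1,\dots,x_L)$ range over $\Omega=\prod_jD_{a_j}$. Let $F_w(z,\la)\in\mathbb C^L$ be the vector of the left sides of \eqref{e_orbit}, with
\[
x_0=A_{\bar w}(x_1,x_L),\qquad x_{L+1}=A_w(x_L,x_1).
\]
For infinite words $p,q$, define $F_{p,q}$ likewise, with $x_0=A_p(x_1)$ and $x_{L+1}=A_q(x_L)$. Call $(p,q,z,\la)$ \emph{singular} if $z$ and $\la$ are real, $|t|\le r$, $F_{p,q}(z,\la)=0$, and $D_{z,\la}F_{p,q}$ has rank less than $L$ there.

\begin{prp}\label{p_sard}
The parameters $\la$ of singular quadruples form a null set.
\end{prp}

\begin{proof}
For two quadruples, let $\delta_1$ be the $\ep$ of the longest common prefix of $p$ and $p'$, or $0$ if $p=p'$. Define $\delta_2$ likewise from $q$ and $q'$. We measure distances by $\delta_1+\delta_2+|z-z'|+|\la-\la'|$. The plan is to show that, locally, $p$ controls both $q$ and $\la$.

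\emph{The discriminant.} By \eqref{e_bdry}, $F_{p,q}$ has no zeros on $\pa\Omega\times\DD$, so its zero set is a finite branched cover of $\DD$. The product $\Delta_{p,q}(\la)$ of $\det D_zF_{p,q}$ over a fiber, with multiplicities, is therefore holomorphic. It does not vanish at $\la=\ka+i$. Indeed, at any zero each $g_\la(x_j)$ has imaginary part $o(1)$, so \eqref{e_quad} forces $|y|\ge1$ at the critical places. Then $|g_\la'(x_j)|\ge\ka^{1/2}$ for all $j$, and $D_zF_{p,q}$ is diagonally dominant.

The same product is defined for $F_{p,q}+\theta(F_{p',q'}-F_{p,q})$. By \eqref{e_bdry}, \eqref{e_diff} and \eqref{e_local}, it is bounded and holomorphic for $|\theta|\le c(\delta_1+\delta_2)^{\eta-1}$ and $|t|<10r$. The Schwarz lemma gives
\begin{equation}\label{e_disc}
|\Delta_{p,q}-\Delta_{p',q'}|\le C_*(\delta_1+\delta_2)^{1-\eta}\qquad\text{for }|t|<10r .
\end{equation}

\emph{The past controls the future.} Fix a singular quadruple $(p,q,z,\la)$, and let $(p',q',z',\la')$ be another one close to it. The constants $K$ below may depend on the first quadruple. The first $L-1$ equations express $x_2,\dots,x_L$ as analytic functions of $(x_1,\la)$. The last component of $F_{p,q}$ then becomes a function $\Phi_{p,q}(x_1,\la)$, and singularity means that $\Phi_{p,q}$ and its gradient both vanish. We have
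\[
\Phi_{p,q}=\Phi_{p',q'}+\chi+O_{C^1}(K\delta_1^{1-\eta}),\qquad\chi=(A_{q'}-A_q)(x_L).
\]
Evaluate this at $(x_1',\la')$, where $\Phi_{p',q'}$ and its gradient vanish. By Lemma~\ref{l_sep} and \eqref{e_diff},
\[
|\chi|\ge c_*\delta_2^{1+\eta},\qquad|\nabla\chi|\le K|\chi|\log(1/|\chi|).
\]
Suppose that $|\chi|$ exceeds a large multiple of $K\delta_1^{1-\eta}$. Then $|\Phi_{p,q}|\ge|\chi|/2$ and $|\nabla\Phi_{p,q}|\le K|\chi|\log(1/|\chi|)$. The gradient inequality of \L ojasiewicz \cite{Lo} states that near a zero of a real analytic function $\Phi$ one has $|\Phi|^\vartheta\le K|\nabla\Phi|$ for some $\vartheta<1$. This is a contradiction once the quadruples are close enough, since $\chi$ is then small. Hence $\delta_2\le K\delta_1^{1-2\eta}$.

\emph{The past controls the parameter.} Let the \emph{order} of a singular quadruple be the multiplicity $m\ge1$ of $\la$ as a zero of $\Delta_{p,q}$. Suppose that both quadruples have order $m$. Then $\la$ is a simple zero of $\Delta_{p,q}^{(m-1)}$, and $\la'$ is a zero of $\Delta_{p',q'}^{(m-1)}$. So \eqref{e_disc} gives
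\begin{equation}\label{e_holder}
|\la-\la'|\le K\delta_1^{1-3\eta}.
\end{equation}
For integers $m$ and $K$, consider the singular quadruples of order $m$ for which \eqref{e_holder} holds against every singular quadruple of order $m$ within distance $1/K$. These countably many sets exhaust the singular quadruples. Cut each of them into finitely many pieces of diameter less than $1/K$. Sort a piece according to the first $k$ symbols of $p$. Its set of parameters then has outer measure at most $K\sum_{|w|=k}\ep_w^{1-3\eta}$, which tends to zero by Lemma~\ref{l_sum}.
\end{proof}

Let $S_K(w)$ be the set of $t\in[-r,r]$ for which $F_w$ has a real zero where $|\det D_zF_w|\le C\ep_w^{1-\eta}$ and some $L\times L$ minor of $D_{z,\la}F_w$ has absolute value at least $1/K$. The maps $F_w$ are uniformly bounded in $C^2$. By the implicit function theorem, these zeros lie on smooth arcs whose total length is bounded independently of $w$. At these zeros, Cramer's rule bounds the $\la$-component of the unit tangent by $CK\ep_w^{1-\eta}$. So for each $K$ the measures of the sets $S_K(w)$ are summable, and almost no $t$ lies in infinitely many of them.

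Now suppose that, at a parameter $\la$, infinitely many words $w$ carry non-hyperbolic orbits. Along a subsequence $w\to q$, $\bar w\to p$, the zeros converge to some $z$, and $F_w\to F_{p,q}$ in $C^1$. If $(p,q,z,\la)$ is not singular, then by \eqref{e_trace} and \eqref{e_local} there is $K$ such that $t$ lies in infinitely many sets $S_K(w)$. Together with Proposition~\ref{p_sard}, this proves Lemma~\ref{l_span}.

\stage{5} We produce a tangency at every parameter. Call a symbol \emph{bulk} if $\mu_a\ge10^{-14}\ka$. For an integer $n$ and words $p,q$, put
\[
V_{p,q}(\zeta,\zeta')=\max_{|\xi|\le1/10}\big[g_\la(\xi)-n-A_p(\xi,\zeta)-A_q(\xi,\zeta')\big].
\]
The bracket has second derivative $\asymp-\ka$, and its maximum is attained at a point $\xi=O(1/\ka)$.

\begin{prp}\label{p_tangency}
For every $\la\in J_0$ there are an integer $n$ and two infinite words of bulk symbols with the following property. If $p,q$ are their prefixes of any common length, then $|e_p|\asymp|e_q|$ and $V_{p,q}$ has a zero in $(0,1)^2$.
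\end{prp}

\begin{proof}
We add one symbol at a time to both words. The inductive hypothesis is that $V_{p,q}$ has a zero in $[1/20,19/20]^2$ at which $R=|e_p/e_q|\in[10^{-7},10^7]$. For empty words it holds with a suitable $n$.

The gradient of $V_{p,q}$ is $-(e_p,e_q)$. By Lemma~\ref{l_words}(c), its components are constant on the unit square up to a factor $1+o(1)$. So the zero set is an almost straight curve with $|d\zeta'/d\zeta|=R(1+o(1))$. By symmetry assume that $R\ge1$. We first find a point of this curve where $|\sin2\pi\zeta|$ and $|\sin2\pi\zeta'|$ are at least $10^{-14}$ and
\[
R':=R\,|\sin2\pi\zeta'|/|\sin2\pi\zeta|\in[10^{-4},10^6].
\]
If $R\le100$, take an arc on which $\zeta'$ covers an interval of length $1/20$. On it $\zeta$ covers an interval of length at least $1/2100$, so at some point both sines have absolute value at least $10^{-4}$. If $R>100$, the curve runs from $\zeta'=0$ to $\zeta'=1$. On one of its two arcs $\zeta'\le1/4$ and $\zeta'\ge3/4$ we have $|\zeta-1/2|\ge1/(5R)$, and hence $|\sin2\pi\zeta|\ge1/R$. Along that arc $R'$ goes from $0$ to more than $100$, and we choose a point where $R'=1$.

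Consider the arc of length $\ka^{-1/2}$ around this point, and let $\xi$ denote the maximizer. The functions
\[
g_\la(\zeta)-B_p(\xi,\zeta)\quad\text{and}\quad g_\la(\zeta')-B_q(\xi,\zeta')
\]
have almost constant derivative on the arc, and they vary by at least $c\ka^{1/2}$. Each has fractional part in $[1/10,9/10]$ on a proportion $4/5-o(1)$ of the arc. Choose a point where both do, and call the fractional parts $\hat\zeta$ and $\hat\zeta'$. The integer parts define bulk symbols $a,a'$ with $\zeta\in D_a$ and $\zeta'\in D_{a'}$.

The functions $A_{pa}(\cdot,\hat\zeta)$ and $A_p(\cdot,\zeta)$ agree at $\xi$, and their derivatives there differ by $e_pe_{pa}$. The same holds for $q$. By concavity,
\[
0\le V_{pa,qa'}(\hat\zeta,\hat\zeta')\le C(|e_{pa}|+|e_{qa'}|)^2/\ka .
\]
So $V_{pa,qa'}$ has a zero within $o(1)$ of $(\hat\zeta,\hat\zeta')$. Since $|e_{pa}/e_{qa'}|=R'(1+o(1))$, the inductive hypothesis is restored.
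\end{proof}

\stage{6} We construct windows and prove Lemma~\ref{l_lower} for type (II). From now on $C_*$ and $c_*$ may depend on $\omega$, but not on $J$. Let $h=|J|$. Apply Proposition~\ref{p_tangency} at the midpoint of $J$, and choose the prefixes so that
\[
c_*h\le|e_p|,|e_q|\le Ch/\ka .
\]
Their length is $O(\log(1/h))$, so by Lemma~\ref{l_words}(c) these bounds persist on $J$. Put $P=p\,\omega\,a$ and $Q=q\,a'$, where the bulk symbols $a,a'$ are chosen so that $e_P,e_Q>0$.

We use pairs of words $v,w$ which begin with $P$ and $Q$ respectively and consist of bulk symbols and copies of $\omega$ and $\bar\omega$. Such words are proper on $J$. For type (I) we take $w=\bar v$. For type (II) we take both words to be palindromes, with $v$ much longer than $w$. Put
\[
F(\xi,\la)=g_\la(\xi)-n-A_v(\xi,\xi)-A_w(\xi,\xi),
\]
and let $a_0$ be the critical label $(0,n)$. A zero of $F$ with $\la\in J$ and $\xi=O(1/\ka)$ gives an orbit of the required type. Its code is $a_0v$ for type (I) and $a_0va_0w$ for type (II). In the latter case the Jacobian matrix in \eqref{e_trace} has diagonal entries $\pa_\xi F+e_v+e_w$ and off-diagonal entries $-e_v-e_w$. Thus
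\begin{equation}\label{e_traces}
\text{(I)}\ \ \tr-2=\frac{\pa_\xi F}{e_v},\qquad\quad
\text{(II)}\ \ \tr+2=\frac{(\pa_\xi F+2e_w)(\pa_\xi F+2e_v)}{e_ve_w}.
\end{equation}

Let $F^\flat=\pa_\xi F$ for type (I) and $F^\flat=\pa_\xi F+2e_w$ for type (II). Let $\xi_v(\la)=O(1/\ka)$ be the zero of $F^\flat$, and put $\Psi_v(\la)=F(\xi_v(\la),\la)$. Then $\Psi_v'=1+o(1)$. By the choice of $p,q$ and by \eqref{e_diff}, $\Psi_v=O(h/\ka)$ at the midpoint of $J$. So $\Psi_v$ has a unique zero $\la_v\in J$, at distance $O(h/\ka)$ from the midpoint.

Near $(\xi_v(\la_v),\la_v)$ the curve $F=0$ is a graph over $\xi$. Along it $d\la/d\xi=-(1+o(1))\pa_\xi F$ and $dF^\flat/d\xi\asymp-\ka$. Move $\xi$ away from $\xi_v(\la_v)$ by up to $c|e_v|/\ka$. By Lemma~\ref{l_words}(c), $e_v$ and $e_w$ change by a factor at most $2$. By \eqref{e_traces}, for one of the two directions the orbit is elliptic on the whole open arc, and its trace is not constant. On that arc
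\[
|d\la/d\xi|\asymp\ka|\xi-\xi_v(\la_v)|\ \text{ for type (I)},\qquad|d\la/d\xi|\asymp|e_w|\ \text{ for type (II)}.
\]
We obtain a \emph{window}: an interval in $J$ with endpoint $\la_v$ and length at least $c_*|e_ve_w|$. By Lemma~\ref{l_twist}, almost all of it lies in $U_\omega$.

For type (II), take a large integer $K$ and let
\[
w=Q\bar Q,\qquad v=Pz\bar z\bar P,\qquad z\in\cA^K .
\]
We claim that if $z\ne\tilde z$ have a longest common prefix $z_0$ of length $j$, then
\begin{equation}\label{e_spacing}
|\la_v-\la_{\tilde v}|\ge c_*h\,(C\ka)^{-j}.
\end{equation}
Let $e=|e_{Pz_0}|$. By Lemma~\ref{l_sep}, the two functions $F$ differ by at least $c_*e$. By \eqref{e_diff} their $\xi$-derivatives differ by $O(e)$, so $|\xi_v-\xi_{\tilde v}|\le Ce/\ka$. Between these two points $|\pa_\xi F|\le Ch$. Hence $|\Psi_v-\Psi_{\tilde v}|\ge(c_*-Ch)e$, which gives \eqref{e_spacing} for small $h$.

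For large $K$ all windows are longer than $\ell=(C\ka)^{-2K}$. Trim them to this length, keeping the endpoints $\la_v$. Let $\nu$ be the average of their normalized Lebesgue measures. By \eqref{e_spacing}, the windows which meet an interval shorter than $c_*h(C\ka)^{-j}$, where $j\le K$, share the first $j$ symbols of $z$. Since $M\ge(C\ka)^{1/2}$, every interval $I$ satisfies
\begin{equation}\label{e_coarse}
\nu(I)\le C_*\max\{(|I|/h)^{1/2},M^{-K}\}.
\end{equation}
The bound of Lemma~\ref{l_lower} is trivial for $|I|\ge h$, and it follows from \eqref{e_coarse} for $M^{-2K}\le|I|\le h$. A shorter interval meets at most one window, so
\[
\nu(I)\le M^{-K}\min(1,|I|/\ell)\le M^{-K}\ell^{-\sigma}|I|^\sigma\le|I|^\sigma .
\]
The last inequality holds for $\sigma=1/2-C/\log\ka$, because $M\asymp\ka$.

\stage{7} We prove Lemma~\ref{l_lower} for type (I). Fix $\alpha\ne\beta$ in $\cA$. Let $k$ be large. Put $b=\lceil C_1k/\log\ka\rceil$, where $C_1$ is a large absolute constant, and put $K=2k+b$. We use the words
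\[
v(z,m)=P\,z\,\alpha\,\beta^b\,m\,\beta^{b+1}\,\bar z\,\bar Q,\qquad z=u_0u,
\]
with $u_0\in\cA^{k+b}$ and $u,m\in\cA^k$. The word $z$ will be recoverable from the coarse position of the window. Its part $u_0$ almost freezes the parameter, and averaging over its part $u$ will separate the windows of different $m$.

Here $\Psi_v$ is the maximum of $F$. So for two of these words, the intermediate value theorem gives a point $\xi$ between the two maximizers such that
\begin{equation}\label{e_mean}
\Psi_{v'}-\Psi_v=\Delta^++\Delta^-,\qquad\Delta^+=A_v-A_{v'},\quad\Delta^-=A_{\bar v}-A_{\bar v'},
\end{equation}
where $\Delta^\pm$ are evaluated at $(\xi,\xi)$.

Suppose that the two words have different $z$. Read from either end, they first differ at the same pair of symbols of $\cA$, with integers $n_1\ne n_1'$. The preceding points of the two solutions differ by $o(1)$, and the following points differ by at most $\varsigma+o(1)$. By \eqref{e_orbit}, the difference of the solutions at that place has the sign of $n_1-n_1'$. Since $e_P,e_Q>0$, formula \eqref{e_diff} shows that $\Delta^+$ and $\Delta^-$ have the same sign. So by Lemma~\ref{l_sep}, estimate \eqref{e_spacing} holds again, whatever the middle words are.

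Say that $m\ne m'$ \emph{collide at $z$} if $|\la_{v(z,m)}-\la_{v(z,m')}|\le\ka^{-6k}$.

\begin{prp}\label{p_collision}
Let $k$ be large. Given $u_0$ and $m\ne m'$, there is at most one $u$ such that $m$ and $m'$ collide at $u_0u$.
\end{prp}

\begin{proof}
In this proof the constants in $O(\cdot)$ may depend on $\ka$, $\omega$ and $J$, but not on $k$ or on the words in $\cA$. Suppose that there are collisions at $z=u_0u$ and at $\tilde z=u_0\tilde u$, where $u\ne\tilde u$. Let $d-1$ be the length of the longest common suffix of $u$ and $\tilde u$, so that $1\le d\le k$. Put $\delta=(C/\ka)^{d+b}$. Let $\Delta^\pm$ be the functions of $(\xi,\la)$ in \eqref{e_mean} for the pair $v(z,m),v(z,m')$, and let $\tilde\Delta^\pm$ be those for $\tilde z$.

By Lemma~\ref{l_sep},
\[
|\Delta^\pm|\ge c_*h(C\ka)^{-3k-2b-1}\ge\ka^{-4k}.
\]
The collision at $z$ and \eqref{e_mean} give a point $(\xi,\la)$, with $\la=\la_{v(z,m)}$, where $|\Delta^++\Delta^-|\le2\ka^{-6k}$. At this point $\log|\Delta^+/\Delta^-|=O(\ka^{-2k})=O(\delta)$. The same holds for $\tilde\Delta^\pm$ at a point $(\tilde\xi,\tilde\la)$.

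All four words begin with $Pu_0$ and end with $\bar u_0\bar Q$. So their functions $F$ differ by $O(\delta)$, and the points $(\xi,\la)$ and $(\tilde\xi,\tilde\la)$ are $O(\delta)$ apart. By the gradient bound of Lemma~\ref{l_sep}, at the single point $(\xi,\la)$ we have
\begin{equation}\label{e_small}
\log|\Delta^+/\tilde\Delta^+|-\log|\Delta^-/\tilde\Delta^-|=O(k\delta).
\end{equation}

We now compute the left side. Let $m_0$ be the longest common prefix of $m$ and $m'$, and let $x,x'$ be the points of the two solutions at the next place. With $X=z\alpha\beta^b$, formula \eqref{e_diff} reads
\[
\Delta^+=(x-x')\int_0^1e_{PXm_0}\big(\xi,x'+\theta(x-x')\big)\,d\theta .
\]
Replacing $z$ by $\tilde z$ changes no symbol within distance $d+b$ of that place. So $x$ and $x'$ move by $O(\delta)$, while $|x-x'|\ge c_*$. The first $d+b$ and the last $d+b$ symbols of $X$ are also unchanged. Lemmata~\ref{l_mixed}(a) and~\ref{l_words}(c) give
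\[
\log|\Delta^+/\tilde\Delta^+|=\cL(z\alpha\beta^b)-\cL(\tilde z\alpha\beta^b)+O(\delta).
\]
The reversed words give the same formula for $\Delta^-$, with $\beta$ in place of $\alpha$. By Lemma~\ref{l_mixed}(b) and \eqref{e_small}, $(C\ka)^{-d-2}=O(k\delta)$. Hence $kC^{2k}(C/\ka)^b$ is bounded below independently of $k$. If $C_1$ is large enough, this fails for all large $k$.
\end{proof}

For each $u_0$ there are $M^{2k}$ pairs $(u,m)$. By Proposition~\ref{p_collision}, there are at most $M^{2k}$ colliding triples $(u,m,m')$. So for at least half of the pairs $(u,m)$, the word $m$ collides with at most one other word. Keep the windows of these pairs only.

The words $v$ have $5k+4b+2$ symbols besides $P$ and $\bar Q$. So for large $k$ we may trim the windows to the length $\ell=(C\ka)^{-10k-8b}$. Let $\nu$ be the average of their normalized Lebesgue measures. Since \eqref{e_spacing} holds and at least half of the windows are kept, \eqref{e_coarse} holds too. If $|I|\ge\ka^{-6k}/2$, then $M^{-K}\le M^{-2k}\le|I|^{3/10}$, and the bound of Lemma~\ref{l_lower} follows. A shorter interval meets at most two of the windows we kept, so
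\[
\nu(I)\le4M^{-3k}\min(1,|I|/\ell)\le4M^{-3k}\ell^{-\sigma}|I|^\sigma\le4|I|^\sigma .
\]
The last inequality holds for $\sigma=3/10-C/\log\ka$, because $M\asymp\ka$ and $b/k=O(1/\log\ka)$. This completes the proof of Lemma~\ref{l_lower}.

\appendix
\section{Technical appendix}

\subsection{Proof of Lemma~\ref{l_dim}}
Each $U_i$ is dense, so the intersection is residual. For a measure $\nu$ put $\|\nu\|=\sup_I\nu(I)/|I|^\sigma$. Let $\nu_0$ be the normalized Lebesgue measure of any closed subinterval of $J_0$. We construct probability measures $\nu_i$ with bounded densities and with $\|\nu_i\|\le\|\nu_{i-1}\|+2^{-i}$. The support of $\nu_i$ will be a finite union of closed intervals contained in $U_i\cap\operatorname{supp}\nu_{i-1}$.

Suppose that $\nu_{i-1}$ has density at most $D$. Cut its support into intervals $J$ of length at most $h$. Condition the measure given for $J$ on a compact subset of $U_i\cap\operatorname{int}J$ of mass at least $1/2$. Then convolve it with a very narrow uniform distribution. The result $\nu_J$ has bounded density, its support is a finite union of closed intervals in $U_i\cap J$, and $\nu_J(I)\le2K_i(|I|/|J|)^\sigma$. Put $\nu_i=\sum_J\nu_{i-1}(J)\,\nu_J$. An interval $I$ overlaps at most two of the $J$ without containing them. Hence
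\[
\nu_i(I)\le\nu_{i-1}(I)+4DK_ih^{1-\sigma}|I|^\sigma ,
\]
and it suffices to take $h$ small.

A weak limit point $\nu$ of the $\nu_i$ is supported in $\bigcap_iU_i\cap\operatorname{supp}\nu_0$ and satisfies $\|\nu\|<\infty$. The mass distribution principle concludes the proof. \qed

\subsection{Proof of Lemma~\ref{l_twist}}
Choose affine symplectic coordinates, analytic in $\la$, in which the return map $R_\la$ fixes the origin and has as its linear part the rotation by $\vartheta(\la)$. Each Birkhoff coefficient is a polynomial in the Taylor coefficients of $R_\la$, with coefficients rational in $e^{i\vartheta}$. It is therefore meromorphic in $\la$. Resonances of bounded order occur on a discrete set. So it suffices to show that some Birkhoff coefficient does not vanish identically. Suppose that all of them do.

Choose $\la_1$ with $\vartheta'(\la_1)\ne0$ and $q\vartheta(\la_1)\in2\pi\mathbb Z$ for some integer $q\ge1$. Use $\theta=q(\vartheta(\la)-\vartheta(\la_1))$ as the parameter. The germ $R_{\la_1}^q$ is tangent to the identity. It is not the identity, because $f_{\la_1}$ is analytic on the torus and has hyperbolic periodic points. Let $d-1\ge2$ be the degree of its first nonlinear term.

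After a homothety, the $2d$-jet of $R_\la^q$ is close to the identity for small $\theta$. Take its logarithm in the Lie group of area-preserving $2d$-jets. This is the Hamiltonian vector field of a polynomial
\[
\mathcal H_\theta=K+\theta L_\theta,\qquad L_\theta(z)=\tfrac12|z|^2+O(|z|^3).
\]
Here $L_\theta$ is analytic in $\theta$. The polynomial $K$ does not depend on $\theta$, and its lowest homogeneous part $K_d\ne0$ has degree $d$.

Fix a small $\theta>0$ for which $\vartheta(\la)/\pi$ is irrational. By our assumption, an area-preserving change of variables turns the $2d$-jet of $R_\la^q$ into the rotation by $\theta$. The logarithm above is the principal logarithm of the action on jets of functions, so it commutes with conjugation. In the new variables, therefore, $\mathcal H_\theta=\theta|z|^2/2+O(|z|^{2d+2})$. Integrating over a small neighborhood of the origin, Laplace's method gives
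\[
\frac1{2\pi s}\int\exp\Big(-\frac{\mathcal H_\theta}{\theta s}\Big)\,dz=1+O(s^d)\qquad(s\to0^+).
\]
In the original variables, the same integral has the asymptotic expansion obtained formally from
\[
\mathbb E\exp\Big(-\sum_{j\ge3}s^{(j-2)/2}\big(L_{\theta,j}+K_j/\theta\big)\Big).
\]
Here the index $j$ denotes the homogeneous part of degree $j$, and $\mathbb E$ is the standard Gaussian expectation on $\mathbb R^2$. Each factor $K_j$ carries at least the power $s^{(d-2)/2}$. Hence the coefficient of $s^{d-2}$ is
\[
\frac{\mathbb E[K_d^2]}{2\theta^2}+O(1/\theta).
\]
This is nonzero if $\theta$ was chosen small enough, which contradicts the first expansion. \qed

\end{document}
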